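# Quadratic isoperimetric inequality for automorphism groups of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the torsion-free hyperbolic groups $G$ for which $\mathrm{Aut}(G)$, or $\mathrm{Out}(G)$, satisfies a quadratic isoperimetric inequality. The inequality always holds when $G$ is one-ended. Whenever it fails, the Dehn function is at least cubic.

## 1. Introduction

The Dehn function of a finitely presented group records how many relators are needed to contract a loop of length $n$. It is linear for hyperbolic groups and at least quadratic for all others [Gr]. Automatic, CAT(0) and hierarchically hyperbolic groups satisfy a quadratic bound, so this bound is a basic test of non-positive curvature.

Automorphism groups of hyperbolic groups fall on both sides of the test. For a surface group they are mapping class groups, which are automatic by Mosher's theorem [Mo]. For a free group of rank at least three their Dehn functions are exponential, by work of Hatcher–Vogtmann [HV], Handel–Mosher [HMo] and Bridson–Vogtmann [BV]. Both $\mathrm{Aut}(G)$ and $\mathrm{Out}(G)$ are finitely presented for every torsion-free hyperbolic group $G$ [GL2], so one can ask where the dividing line lies.

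**Question 1.1.** For which torsion-free hyperbolic groups $G$ does $\mathrm{Aut}(G)$, or $\mathrm{Out}(G)$, satisfy a quadratic isoperimetric inequality?

The closest earlier results concern one-ended $G$. Levitt [Le] described $\mathrm{Out}(G)$, up to finite index, as a central extension of a product of mapping class groups. Hadziosmanovic and Mangioni [HMa] studied its hierarchical hyperbolicity through the boundedness of this extension, and we claim no novelty for $\mathrm{Out}(G)$ in the one-ended case. Genevois [Ge] showed that $\mathrm{Aut}(G)$ is acylindrically hyperbolic. Sun [Su] obtained a quadratic inequality for mapping tori of $G$, an analogue of the Bridson–Groves theorem [BG]. This covers $\mathrm{Aut}(G)$ when $\mathrm{Out}(G)$ is virtually cyclic. To our knowledge, the question for $\mathrm{Aut}(G)$ has remained open even for one-ended groups.

We give a complete answer.

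**Theorem 1.2.** *Let $G$ be a torsion-free hyperbolic group.*

1. *If $G=A*B$ with $\mathrm{Out}(A)$ infinite and $B\neq1$, then the Dehn function of $\mathrm{Aut}(G)$ is at least cubic. If there is no such decomposition, it is at most quadratic.*
2. *If $G=A*B$ with $\mathrm{Out}(A)$ infinite and $B$ having more than one end, then the Dehn function of $\mathrm{Out}(G)$ is at least cubic. If there is no such decomposition, it is at most quadratic.*

We do not compute the exact Dehn function in the cases where it is at least cubic. The next result shows that the upper bound cannot be obtained by proving that $\mathrm{Aut}(G)$ is virtually a hierarchically hyperbolic group.

**Proposition 1.3.** *There is a one-ended torsion-free hyperbolic group $G$ such that no finite-index subgroup of $\mathrm{Aut}(G)$ is a hierarchically hyperbolic group.*

Like [Su], we work with multitwists. Once a word is lifted to the JSJ graph of groups, a power of a multitwist changes it only by inserting powers of edge elements, with exponents that vary linearly. We turn these exponents into Lipschitz functions on the automorphism group. For the upper bound, we cut loops along corridors on which all the exponents are affine, and show that neighbouring corridors stay close. For the lower bound, we use the exponents to build a bounded $2$-cocycle. We use none of the results of [Su].

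Section 2 collects preliminaries. Section 3 describes operations on loops in a tree of spaces. Section 4 constructs the coordinates and the corridors. Section 5 proves Theorem 1.2, and Section 6 proves Proposition 1.3.

## 2. Preliminaries

The constants implicit in $\lesssim$, $O(\cdot)$ and the word "near" depend only on the groups and on finitely many fixed choices.

### 2.1. Dehn functions

By a *combing* of a finitely generated group $H$ we mean a family of maps $b_{xy}:[0,1]\to H$, from $x$ to $y$, such that
$$d(b_{xy}(s),b_{xy}(t))\lesssim 1+|s-t|\,d(x,y),\tag{2.1}$$
$$d(b_{xy}(t),b_{x'y'}(t))\lesssim 1+d(x,x')+d(y,y').\tag{2.2}$$
A group with a combing is finitely presented and satisfies a quadratic isoperimetric inequality. Having a combing is preserved by quasi-isometries and finite products. Semihyperbolic groups have combings, and in a hyperbolic group one can use geodesics of constant speed. See [BH, III.$\Gamma$.4].

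The following observation goes back to Gersten.

**Lemma 2.1.** *Let $1\to\mathbb Z^m\to H\to\bar H\to1$ be a central extension of finitely generated groups. Let $\lambda:H\to\mathbb R^m$ be Lipschitz, with $\lambda(th)=\lambda(h)+t$ for $t\in\mathbb Z^m$. Then $h\mapsto(\bar h,\lambda(h))$ is a quasi-isometry $H\to\bar H\times\mathbb R^m$. Its constants depend only on the extension and the Lipschitz constant.*

*Proof.* The map is Lipschitz and coarsely onto. Suppose that the images of $h,h'$ are at distance at most $n$. Choose $h''$ over $\bar h'$ with $d(h,h'')\lesssim n$. Then $h'=th''$, where $|t|=|\lambda(h')-\lambda(h'')|\lesssim n$. Since $t$ is central, $d(h',h'')\lesssim n$. ∎

### 2.2. Winding numbers

Let $G$ be torsion-free hyperbolic, and fix a Cayley graph. An element $u\ne1$ has fixed points $u^\pm\in\partial G$ and an *axis*, which is a geodesic from $u^-$ to $u^+$. Its stable length $\|u\|$ is bounded below by a positive constant. The power $u^k$ translates the axis by $k\|u\|$, up to uniformly bounded error. We call $u$ a *root* if it is not a proper power. A root has centralizer $\langle u\rangle$ and is not conjugate to $u^{-1}$.

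For a root $u$, project $p\in(G\cup\partial G)\setminus\{u^\pm\}$ to the axis and divide its arclength coordinate by $\|u\|$. A uniformly bounded modification gives an integer $h_u(p)$ with $h_u(up)=h_u(p)+1$. Define the *winding number*
$$\omega(u;p,p')=h_u(p')-h_u(p).$$
We make the choices so that $\omega(gug^{-1};gp,gp')=\omega(u;p,p')=-\omega(u^{-1};p,p')$.

Part (1) of the next lemma is in the spirit of Alibegović [Al]. Part (3) is the Behrstock inequality for axes; compare [BBF].

**Lemma 2.2.**

1. *For each $s\in\mathrm{Aut}(G)$, the difference $\omega(s(u);s(p),s(p'))-\omega(u;p,p')$ is bounded independently of $u,p,p'$.*
2. *If $u,u'$ do not commute, the projection of the axis of $u'$ to the axis of $u$ has diameter $\lesssim\|u\|+\|u'\|$.*
3. *There is $K$ such that, if $u,u'$ are non-commuting roots and $u'$ is conjugate to $u^{\pm1}$, then for all $p\notin\{u^\pm,u'^\pm\}$,*
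$$\min\{|\omega(u;u'^+,p)|,\ |\omega(u';u^+,p)|\}\le K.$$

*Proof.* (1) If $\omega(u;p,p')=k$, the projection of $p'$ lies between those of $u^{k-C}p$ and $u^{k+C}p$, for a uniform $C$. A quasi-isometry preserves projections and betweenness up to bounded error, and $\|s(u)\|$ is bounded below.

(2) If the projection is longer than a large multiple of $\|u\|+\|u'\|$, then many commutators $[u^j,u']$ move its midpoint a bounded distance. Two of them coincide. So $u'$ commutes with a nontrivial power of $u$, and hence with $u$.

(3) Suppose the first number is large. By (2), the point $p$ and the axis of $u'$ have distant projections to the axis of $u$. A geodesic from $p$ to its projection on the axis of $u'$ therefore passes near the axis of $u$. That projection is thus near the projection of the axis of $u$, and (2) bounds the second number. ∎

### 2.3. Mapping class groups

Extended mapping class groups of orientable surfaces of finite type are semihyperbolic [HHP]; see also [DMS]. The mapping class group of a non-orientable hyperbolic surface is the centralizer of the deck involution in the mapping class group of the orientation cover. It is therefore undistorted there and semihyperbolic [KK], [BH, III.$\Gamma$.4].

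Let $\Sigma$ be a compact surface with nonempty boundary and $\chi(\Sigma)<0$. Let $M\le\mathrm{Out}(\pi_1\Sigma)$ be the group induced by homeomorphisms that preserve each boundary component and its orientation. Let $M^+$ be its preimage in $\mathrm{Aut}(\pi_1\Sigma)$, with projection $\rho:M^+\to M$. Regard the boundary components as punctures. Up to finite index, $M$ is then the mapping class group of $\Sigma$, and $M^+$ is that of $\Sigma$ with one more puncture. So both groups have combings.

**Lemma 2.3.** *Suppose that $M$ is infinite. There are coarsely Lipschitz maps $\mu:M^3\to M$ and $\mu^+:(M^+)^3\to M^+$ with the following properties. Here $P\le M^+$ is the centralizer of any fixed boundary element, and $g\in M^+$ is arbitrary.*

1. *$\mu(a,b,a)$ is near $a$, and $\mu(a,b,b)$ is near $b$.*
2. *If $x,y\in gP$, then $\mu^+(x,y,z)$ is near $gP$ for every $z\in M^+$.*
3. *If $x,y,z\in gP$, then $\rho\mu^+(x,y,z)$ is near $\mu(\rho x,\rho y,\rho z)$.*

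*Proof.* First let $\Sigma$ be orientable. We use the centroid maps of Behrstock and Minsky [BM]. They are coarsely Lipschitz and coarsely equivariant. The centroid of three points is characterized, up to bounded error, by projecting near the centre of their triangle in the curve graph of every essential subsurface. This gives (1), and lets us assume $g=1$.

Pushing the extra puncture around the given boundary element is the Dehn twist about a curve $\gamma$ that encloses the two punctures. So $P$ is the stabilizer of $\gamma$. By the distance formula [MM], a point is near $P$ exactly when it projects near $\gamma$ in every subsurface that $\gamma$ cuts. If two vertices of a triangle have this property, so does the centroid. This proves (2).

Forgetting the extra puncture identifies the outer component of the complement of $\gamma$ with $\Sigma$. Under this identification, $\rho|_P$ is restriction to that component. Restriction coarsely preserves projections to the subsurfaces of the component, which proves (3).

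Now let $\Sigma$ be non-orientable. Take centroids in the mapping class groups of the orientation covers, where the extra puncture has two preimages. The deck involution $J$ moves the elements of its centralizer a bounded distance, so it moves their centroids a bounded distance. A set $\{h:|h^{-1}Jh|\le R\}$ is a finite union of right cosets of the centralizer. Hence centroids of triples in $M$, or in $M^+$, lie near that group, and we move them into it.

The preceding argument now applies to the two-component preimage of $\gamma$. For (2) we also use the general fact that a point near each of two given subgroups is near their intersection. ∎

### 2.4. Graphs of groups and Dehn twists

Let $G$ be one-ended, torsion-free and hyperbolic, with $\mathrm{Out}(G)$ infinite, and suppose that it is not a closed surface group. We identify $G$ with $\mathrm{Inn}(G)$. The following facts are from [Bo], [GL3] and [Le].

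The cocompact action of $G$ on its canonical JSJ tree $T$ extends to $\mathrm{Aut}(G)$. Edge stabilizers in $G$ are infinite cyclic. The tree is bipartite, with vertex classes $\mathcal C$ and $\mathcal V$.

- Each $c\in\mathcal C$ has finite valence, and $G_c=\langle u_c\rangle$ for a root $u_c$. Distinct vertices of $\mathcal C$ have distinct stabilizers. We choose the $u_c$ equivariantly under $G$.
- For $v\in\mathcal V$, the group $G_v$ is quasiconvex and non-cyclic. Either $v$ is *rigid*, and its stabilizer in $\mathrm{Aut}(G)$ has finite image in $\mathrm{Out}(G_v)$, or $G_v=\pi_1\Sigma_v$ for a surface as in Section 2.3. In the second case the incident edge groups are the maximal boundary subgroups.

Let $\Lambda$ consist of the automorphisms $f$ that act trivially on $T/G$, satisfy $f(u_c)=u_{fc}$ for all $c$, and agree with an inner automorphism on each rigid vertex group. It has finite index in $\mathrm{Aut}(G)$. Write $\pi:\Lambda\to Q=\Lambda/G$. There is a central extension
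$$1\to\mathbb Z^m\to Q\to\prod_{v\in\mathcal V/G}M_v\to1.\tag{2.3}$$
For a surface vertex, $M_v$ and $M_v^+$ are as in Section 2.3. For a rigid vertex we put $M_v=1$ and $M_v^+=G_v$.

The kernel has the following basis. For each $c$ in a set of orbit representatives, choose edges $e_0,\dots,e_k$ representing the $G_c$-orbits of edges at $c$, and take the Dehn twists by $u_c$ about $e_1,\dots,e_k$. The twist about $e_j$ has a representative that conjugates the vertex group across $e_j$ by $u_c$ and fixes pointwise those across the other $e_i$. For $c'\in\mathcal C$ outside the orbit of $c$, it has a representative that fixes pointwise all the vertex groups adjacent to $c'$.

## 3. Operations on loops in a tree of spaces

General estimates for graphs of groups, such as those of [LW], use the Dehn functions of the vertex groups and the distortion of the edge groups. In our setting, filling each vertex region separately gives only a cubic bound. To save a factor of $n$ we make almost all the regions thin.

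In this section, $\Lambda$ is any group acting cocompactly on a bipartite tree $T$ and preserving the vertex classes $\mathcal C,\mathcal V$. We assume that vertex stabilizers are finitely presented and that vertices in $\mathcal C$ have finite valence. For a vertex $w$ with orbit representative $w_0$, put
$$X_w=\{f\in\Lambda:fw_0=w\}.$$
This is a left coset of $\Lambda_{w_0}$, and we regard it as a copy of the Cayley graph of that group.

Take the disjoint union of the $X_w$. For each orbit of edges $[c,v]$ of $T$, add one orbit of edges joining $X_c$ to $X_v$. Then $\Lambda$ acts geometrically on the resulting graph $X$. For $v\in\mathcal V$, let $X_v^+$ consist of $X_v$, the adjacent $X_c$ and the edges between them. The group $\Lambda_v$ acts geometrically on $X_v^+$.

**Lemma 3.1.** *If the groups $\Lambda_c$, $c\in\mathcal C$, are undistorted, then the graphs $X_v^+$ are uniformly undistorted in $X$.*

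*Proof.* A path that leaves $X_v^+$ through $X_c$ must return through $X_c$. Replace each such excursion by a path of comparable length in $X_c$. ∎

**Proposition 3.2.** *Suppose that the following hold.*

1. *Each $\Lambda_v$, $v\in\mathcal V$, satisfies a quadratic isoperimetric inequality.*
2. *Each $\Lambda_c$, $c\in\mathcal C$, is undistorted.*
3. *For $c\in\mathcal C$ and $x,y\in X_c$ there are maps $\gamma^c_{xy}:[0,1]\to X_c$ from $x$ to $y$, called corridors, which satisfy (2.1). Whenever $c\neq c'$ have a common neighbour,*
$$d(\gamma^c_{xy}(t),\gamma^{c'}_{x'y'}(t))\lesssim1+d(x,x')+d(y,y').$$

*Then $\Lambda$ satisfies a quadratic isoperimetric inequality.*

*Proof.* **Straightening paths.** Let $x\in X_{v_1}$ and $y\in X_{v_k}$, where $v_1,c_1,v_2,\dots,c_{k-1},v_k$ is a geodesic in $T$. A geodesic from $x$ to $y$ in $X$ meets every $X_{c_j}$. Mark the first point $x_j$ at which it does so, and put $x_0=x$, $x_k=y$. Join $x_{j-1}$ to $x_j$ by a shortest path in $X_{v_j}^+$. We call the concatenation a *standard path*. By Lemma 3.1, both its length and $k$ are $\lesssim d(x,y)+1$.

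**Cutting triangles.** Consider a triangle of standard paths whose vertices are at distance at most $n\ge1$ from each other. These vertices span a possibly degenerate tripod in $T$. At each $c\in\mathcal C$ on the tripod, other than the centre, exactly two sides have a marked point in $X_c$. Join these points by a corridor, orienting the corridors consistently along each leg. If the centre lies in $\mathcal C$, join each pair of its three marked points. Sampling at multiples of $1/n$ turns every corridor into an edge path of length $O(n)$ in its $X_c$.

The triangle is now cut into loops, each contained in some $X_v^+$. At most four of them correspond to the ends and the centre of the tripod. These have length $O(n)$ and area $O(n^2)$.

Every other loop consists of two corridors and two subpaths $\alpha,\alpha'$ of the sides. Put $D=1+|\alpha|+|\alpha'|\lesssim n$. By (3) and Lemma 3.1, corresponding points of the two corridors are joined in $X_v^+$ by paths of length $O(D)$. We can therefore cut the loop into $\lceil n/D\rceil$ loops of length $O(D)$ in $X_v^+$, and its area is $O(nD)$. The numbers $D$ sum to $O(n)$, so the triangle has area $O(n^2)$.

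**Subdividing loops.** We finish with Gromov's dyadic subdivision. Take a loop of length at most $2^k$. At linear cost, move its vertices into the graphs $X_v$, $v\in\mathcal V$, and join consecutive ones by standard paths. Repeated bisection along standard paths cuts it into $O(2^{k-j})$ triangles of size $O(2^j)$ for each $j\le k$. The total area is $\lesssim\sum_{j\le k}2^{k-j}4^j\lesssim4^k$. ∎

## 4. Coordinates on graphs of groups

Now $G,T,\Lambda,Q$ are as in Section 2.4, and the $X_w$ are as in Section 3.

### 4.1. Exponents of edge elements

For each edge $e=[c,v]$, choose $\xi_e\in\partial G_v\setminus\{u_c^\pm\}$. Define $\theta_e:\Lambda\to\mathbb Z$ by
$$\theta_e(f)=\omega\big(f^{-1}(u_c);\,f^{-1}(\xi_e),\,1\big).$$
Then $\theta_e(u_cf)=\theta_e(f)+1$.

**Lemma 4.1.** *The following hold uniformly in $e=[c,v]$ and in the choice of $\xi_e$.*

1. *The function $\theta_e$ is Lipschitz on $\Lambda$.*
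2. *Changing $\xi_e$ changes $\theta_e$ by a constant plus $O(1)$.*
3. *If $c'\ne c$ is adjacent to $v$, then $\theta_e$ is a constant plus $O(1)$ on $X_{c'}$.*

*Proof.* Part (1) is Lemma 2.2(1), applied to the generators of $\Lambda$.

For (2) we must show that, for $f\in\Lambda$ and $\xi,\xi'\in\partial G_v\setminus\{u_c^\pm\}$,
$$\omega(f(u_c);f(\xi),f(\xi'))=\omega(u_c;\xi,\xi')+O(1).$$
By $G$-invariance of $\omega$, we may assume that $e$ is one of finitely many edges and that $f$ fixes $e$. If $v$ is rigid, then $f$ acts on $G_v$ as conjugation by a power of $u_c$, and the two winding numbers are equal.

If $v$ is a surface vertex, then $\partial G_v\setminus\{u_c^\pm\}$ is linearly ordered, because it lies on one side of a boundary line of $\widetilde\Sigma_v$. A generator $u_c^l$ of $G_e$ translates this set cocompactly. If $\xi'$ lies between $u_c^{lk}\xi$ and $u_c^{l(k+1)}\xi$, then $\omega(u_c;\xi,\xi')=lk+O(1)$. The map $f$ preserves the order and commutes with $u_c^l$, so it preserves this condition.

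For (3), use (2) to take $\xi_e=u_{c'}^+$. If $f\in X_{c'}$, then $f^{-1}c'$ is an orbit representative, so the axis of $u_{f^{-1}c'}$ passes near $1$. The elements $u_{c''}$, $c''\in\mathcal C$, have only finitely many stable lengths. By Lemma 2.2(2), this axis has uniformly bounded projection to the axis of $u_{f^{-1}c}$. Thus $\theta_e(f)=O(1)$. ∎

Let $c$ and $e_0,\dots,e_k$ be as in the description of the basis of $\mathbb Z^m$. Put
$$\lambda_j(f)=\theta_{e_j}(f)-\theta_{e_0}(f)=\omega\big(f^{-1}(u_c);f^{-1}(\xi_{e_j}),f^{-1}(\xi_{e_0})\big).$$
By $G$-invariance, this depends only on $\pi(f)$. Taking all representatives $c$ and all $j\geq1$ gives a Lipschitz map $\lambda:Q\to\mathbb Z^m$. The description of the twists shows that $\lambda(tq)=\lambda(q)+t$ for $t\in\mathbb Z^m$.

**Lemma 4.2.**

1. *The projection in (2.3) and $\lambda$ define a quasi-isometry $Q\to\prod M_v\times\mathbb R^m$.*
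2. *For every edge $e$ at $c\in\mathcal C$, the map $(\pi,\theta_e):X_c\to Q\times\mathbb Z$ is a uniform quasi-isometry. The group $\Lambda_c$ is undistorted in $\Lambda$.*
3. *The group $Q$ and all vertex stabilizers in $\Lambda$ have combings.*
4. *If $e,e'$ are edges at the same vertex of $\mathcal C$, then $\theta_e-\theta_{e'}$ is an affine function of $\lambda\circ\pi$, up to uniformly bounded error.*

*Proof.* Part (1) is Lemma 2.1.

For (2), write $X_c=g\Lambda_{c_0}$ with $g\in G$. Apply Lemma 2.1 to the central extension $\langle u_{c_0}\rangle\to\Lambda_{c_0}\to Q$ and the function $f\mapsto\theta_e(gf)$. This gives the quasi-isometry for the intrinsic metric of $X_c$. Since $(\pi,\theta_e)$ is also Lipschitz for the metric of $\Lambda$, the two metrics are comparable.

For (3), it remains to treat $\Lambda_v$ with $v\in\mathcal V$. Restriction to $G_v$, together with $\pi$, identifies $\Lambda_v$ with the fibre product of $M_v^+$ and $Q$ over $M_v$. So $\Lambda_v$ is a central extension of $M_v^+\times\prod_{w\ne v}M_w$ by $\mathbb Z^m$. Apply Lemma 2.1 to $\lambda\circ\pi$.

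For (4), write $e=gu_c^ae_i$ and $e'=gu_c^be_j$, with $g\in G$ and $c$ an orbit representative. By Lemma 4.1(2) we may take $\xi_e=gu_c^a\xi_{e_i}$ and $\xi_{e'}=gu_c^b\xi_{e_j}$. Then $\theta_e(f)=\theta_{e_i}(g^{-1}f)-a$, and similarly for $e'$. Hence $\theta_e-\theta_{e'}=\lambda_i-\lambda_j+b-a$, where $\lambda_0=0$. ∎

### 4.2. Corridors

Fix a combing $b$ of each infinite $M_v$. For $q,q'\in Q$, with images $q_v,q_v'\in M_v$, use Lemma 4.2(1) to choose $\beta_{qq'}:[0,1]\to Q$ from $q$ to $q'$ such that, up to bounded error:

- $\lambda(\beta_{qq'}(t))=(1-t)\lambda(q)+t\lambda(q')$;
- the image of $\beta_{qq'}(t)$ in each infinite $M_v$ is $\mu(q_v,q'_v,b_{q_vq'_v}(t))$.

Then $\beta$ is a combing of $Q$.

For $x,y\in X_c$, pick an edge $e$ at $c$. Let $\gamma^c_{xy}(t)$ be the point of $X_c$ over $\beta_{\pi x,\pi y}(t)$ at which $\theta_e$ is the integer part of $(1-t)\theta_e(x)+t\theta_e(y)$. These corridors satisfy (2.1), by Lemma 4.2(2). By Lemma 4.2(4), for *every* edge $e$ at $c$,
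$$\theta_e(\gamma^c_{xy}(t))=(1-t)\theta_e(x)+t\theta_e(y)+O(1).\tag{4.1}$$

**Lemma 4.3.** *The corridors satisfy condition (3) of Proposition 3.2.*

*Proof.* Let $e=[c,v]$ and $e'=[c',v]$ be distinct edges, and let $x,y\in X_c$ and $x',y'\in X_{c'}$. Put $\gamma=\gamma^c_{xy}$, $\gamma'=\gamma^{c'}_{x'y'}$ and $D=1+d(x,x')+d(y,y')$. Fix $t$.

*Claim.* There are $z\in X_c$ and $z'\in X_{c'}$ such that $d(z,z')\lesssim D$ and $\pi(z)$ is near $\pi\gamma(t)$.

The claim is unaffected by left translation by $G$, so assume that $v$ is an orbit representative. Let $Z_v$ be the kernel of the restriction map $\Lambda_v\to M_v^+$. It preserves $X_c$ and $X_{c'}$, acts isometrically, and maps onto the kernel of $Q\to M_v$. So it suffices to find $z,z'$ with $d(z,z')\lesssim D$ such that $z$ and $\gamma(t)$ have nearby images in $M_v$. If $M_v$ is finite, take $z=x$ and $z'=x'$.

Suppose that $M_v$ is infinite. Write $e=g\varepsilon$, where $g\in G_v$ and $\varepsilon$ is one of finitely many edges at $v$. Then $X_c$ is at uniformly bounded Hausdorff distance from $g\Lambda_\varepsilon$. This coset is the full preimage in $\Lambda_v$ of a coset $gP\subset M_v^+$ as in Lemma 2.3. In the same way, $X_{c'}$ corresponds to a coset $g'P'$.

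Move $x,y,x',y'$ a bounded distance into these preimages, and denote their images by $\bar x,\bar y\in gP$ and $\bar x',\bar y'\in g'P'$. By Lemma 3.1, we have $d(\bar x,\bar x')+d(\bar y,\bar y')\lesssim D$.

Since $\rho(P)=M_v$, there is $o\in gP$ over the point $b_{q_vq_v'}(t)$, where $q=\pi x$ and $q'=\pi y$. Consider
$$\mu^+(\bar x,\bar y,o)\qquad\text{and}\qquad\mu^+(\bar x',\bar y',o).$$
These points are $O(D)$ apart. By Lemma 2.3(2), they are near points $\bar z\in gP$ and $\bar z'\in g'P'$ respectively. By Lemma 2.3(3), $\rho(\bar z)$ is near the image of $\gamma(t)$ in $M_v$. Lift $\bar z,\bar z'$ to points of $\Lambda_v$ at distance $O(D)$, and move these into $X_c$ and $X_{c'}$. This proves the claim.

The points $x,y,z$ are all within $O(D)$ of $X_{c'}$. By Lemma 4.1, their $\theta_e$-coordinates differ by $O(D)$. By (4.1), so do those of $z$ and $\gamma(t)$. Lemma 4.2(2) now gives $d(z,\gamma(t))\lesssim D$.

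Likewise, $x',y',z'$ are within $O(D)$ of $X_c$, so the $\theta_{e'}$-coordinates of $z'$ and $\gamma'(t)$ differ by $O(D)$. Their images in $Q$ are $O(D)$ apart, because $\beta$ is a combing. Hence $d(z',\gamma'(t))\lesssim D$, and the lemma follows. ∎

## 5. Proof of the Main Theorem

Throughout this section, $G$ is torsion-free hyperbolic. We treat one-ended groups first and then turn to free products.

### 5.1. One-ended groups

**Theorem 5.1.** *If $G$ is one-ended, then $\mathrm{Aut}(G)$ and $\mathrm{Out}(G)$ satisfy quadratic isoperimetric inequalities.*

*Proof.* If $\mathrm{Out}(G)$ is finite, then $\mathrm{Aut}(G)$ is hyperbolic. If $G$ is a closed surface group, both groups are extended mapping class groups. Otherwise $Q$ has a combing, and Lemmas 4.2 and 4.3 verify the hypotheses of Proposition 3.2 for $\Lambda$. ∎

### 5.2. Small free products

**Proposition 5.2.** *Let $G_1,G_2,G_3$ be one-ended torsion-free hyperbolic groups with finite outer automorphism groups. Then $\mathrm{Aut}(G_1*G_2)$, $\mathrm{Aut}(G_1*\mathbb Z)$ and $\mathrm{Out}(G_1*G_2*G_3)$ satisfy quadratic isoperimetric inequalities.*

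*Proof.* The first two groups act on the Bass–Serre tree of the one-edge free splitting. The third acts on the spine of the outer space of the free product, which is a tree [GL1]. Let $\Lambda$ be the finite-index subgroup that acts trivially on the underlying graph of the splitting and acts on each $G_i$ as a conjugation.

In the first two cases, let $\mathcal C$ be the set of midpoints of edges, and let $\pi:\Lambda\to Q$ be the quotient by inner automorphisms. The stabilizer of an edge $[v,v']$ is $\mathrm{Inn}(G_v)\times\mathrm{Inn}(G_{v'})$, and $\pi$ maps it isomorphically onto $Q$. Restriction and $\pi$ identify $\Lambda_v$ with $G_v\times Q$.

In the third case, the quotient graph of groups is a tripod. Its centre has group $Q=G_1\times G_2\times G_3$, and its lifts, which have valence three, form $\mathcal C$. Its leaves have groups $G_i\times Q$, in which $Q$ embeds by repeating the $i$-th coordinate. (The stabilizer of a splitting has one factor $G_i$ for each edge at the vertex $G_i$; see [GL1], [Le].) The projections $G_i\times Q\to Q$ define $\pi:\Lambda\to Q$.

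In every case, $Q$ is a product of hyperbolic groups and $\pi$ is an isomorphism on each $\Lambda_c$. So $\Lambda_c$ is a retract of $\Lambda$, and is undistorted. Each $X_v$ is a copy of some $G_i\times Q$, with $\pi$ as the second coordinate. Each adjacent $X_c$ is uniformly close to a set
$$\{(g\cdot\mathrm{pr}(q),\,q):q\in Q\},$$
where $g\in G_i$ and $\mathrm{pr}:Q\to G_i$ is a coordinate projection.

Define corridors by lifting products of constant-speed geodesics from $Q$ to $X_c$. In $X_v$, every coordinate of a corridor is then a geodesic in a hyperbolic group, up to bounded error. So condition (3) of Proposition 3.2 follows from (2.2), and the proposition applies. ∎

### 5.3. The cubic lower bound

**Lemma 5.3.** *Let $A$ be a torsion-free hyperbolic group that is either a nontrivial free product, or one-ended with $\mathrm{Out}(A)$ infinite. There are $\varphi\in\mathrm{Aut}(A)$, $r\ge1$ and pairwise non-commuting conjugate roots $u,v,w$ such that*
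$$\varphi(u)=u,\qquad\varphi(v)=v,\qquad\varphi(w)=u^rwu^{-r}.$$
*In particular, $\mathrm{Out}(A)$ is infinite.*

*Proof.* The group $A$ splits over an infinite cyclic group $\langle u^r\rangle$, with $u$ a root, as an HNN extension or as an amalgam of non-cyclic groups. For one-ended $A$ this is in [Le]. The group $F_2=\langle u,s\rangle$ is an HNN extension of $\langle u,s^{-1}us\rangle$. Any other nontrivial free product can be written $A_1*A_2$ with $A_1$ non-cyclic, and equals $A_1*_{\langle u\rangle}(\langle u\rangle*A_2)$ for a root $u\in A_1$.

Let $\varphi$ be the Dehn twist of the splitting. It fixes $u^r$, and hence $u$. For an amalgam, $\varphi$ fixes the first factor and conjugates the second by $u^r$. Take $v=aua^{-1}$ and $w=bub^{-1}$, with $a,b\notin\langle u\rangle$ in the first and second factor respectively. For an HNN extension, $\varphi$ sends the stable letter $s$ to $u^rs$. Take $v=s^{-1}us$ and $w=sus^{-1}$.

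In both cases $u,v,w$ are distinct conjugates of a root, so no two commute. Finally, $\langle u,v\rangle$ has trivial centralizer, so no nonzero power of $\varphi$ is inner. ∎

The loops below are of the kind used in [BV], and in [PR] for mapping tori of products of free groups. We bound their area by integrating a $2$-form, as in [E]. The difficulty is to define the form on the whole automorphism group.

**Proposition 5.4.** *Let $G=A*B$ with $\mathrm{Out}(A)$ infinite and $B\ne1$. Let $\Gamma=\mathrm{Aut}(G)$, or let $\Gamma=\mathrm{Out}(G)$ and assume that $B$ has more than one end. Then the Dehn function of $\Gamma$ is at least cubic.*

*Proof.* Generate $G$ by a union of generating sets of $A$ and $B$. Take $\varphi,r,u,v,w$ from Lemma 5.3, and extend $\varphi$ by the identity on $B$. In this proof, edges of the Cayley graph of $\Gamma$ join $f$ to $s\circ f$ for generators $s$. Let $K$ be a constant for Lemma 2.2(3), and for Lemma 2.2(1) applied to these generators.

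**Step 1: two markers.** For $a_1,a_2\in A$, we define an automorphism $\psi(a_1,a_2)$ and points $p_1,p_2$.

- If $\Gamma=\mathrm{Aut}(G)$, then $\psi$ conjugates $A$ by $a_1^{-1}$ and $B$ by $a_1^{-1}a_2$. Take $p_1=1\in G$ and $p_2\in\partial B$.
- If $\Gamma=\mathrm{Out}(G)$ and $B=B_1*B_2$ nontrivially, then $\psi$ fixes $A$ and conjugates $B_i$ by $a_i$. Take $p_i\in\partial B_i$.
- If $\Gamma=\mathrm{Out}(G)$ and $B=\langle s\rangle$, then $\psi$ fixes $A$ and sends $s$ to $a_1sa_2^{-1}$. Take $p_1=su^+$ and $p_2=s^{-1}u^+$.

These cases are exhaustive by Stallings' theorem. For $a,a'\in A\times A$ we have
$$\psi(a)\psi(a')=\psi(a'a),\qquad\varphi\psi(a)\varphi^{-1}=\psi(\varphi(a)).\tag{5.1}$$
Let $f=\varphi^k\psi(a_1,a_2)$, and let $g,g'\in A$ be non-commuting roots. Then
$$\omega(f(g);f(g')^+,f(p_i))=\omega(\varphi^k(g);\varphi^k(g')^+,\varphi^k(a_i))+O(1).\tag{5.2}$$
Indeed, every path from $f(p_i)$ to $A$ passes through $\varphi^k(a_i)$. In the first case this holds after translating by $\varphi^k(a_1)$.

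**Step 2: two chains of axes.** Fix an integer $N\ge10K$, to be specified in Step 5. Let $n\ge1$. All implicit constants below are independent of $n$. Put $g_0=v$, $g_1=w$, $u_0=u$, and
$$g_{j+1}=g_j^Ng_{j-1}g_j^{-N},\qquad u_j=g_j^Nu_{j-1}^{-1}g_j^{-N}\qquad(j\ge1).$$
This is the first chain. The second chain is its image under $\varphi^n$.

Fix $i\in\{1,2\}$ and $f\in\Gamma$. In Steps 2 and 3, we write $g_j,u_j,p$ for the images under $f$ of the $i$-th chain and of $p_i$. When $\Gamma=\mathrm{Out}(G)$, the winding numbers below do not depend on the representative of $f$, because $p_i\in\partial G$.

The triple $(u_j,g_j,g_{j+1})$ is conjugate to $(u_{j-1}^{-1},g_j,g_{j-1})$. So no two of its members commute, and
$$\tau_i(f)=\omega(u_j;g_j^+,g_{j+1}^+)$$
does not depend on $j$. This function is $K$-Lipschitz. Since $\varphi^n(w)=u^{rn}wu^{-rn}$, we have
$$\tau_2=\tau_1+rn.\tag{5.3}$$

For $j\ge1$, put $\alpha_j=|\omega(g_j;g_{j-1}^+,p)|$ and $\beta_j=|\omega(g_j;g_{j+1}^+,p)|$. As $g_{j+1}^+=g_j^Ng_{j-1}^+$, we have $\alpha_j+\beta_j\ge N$. By Lemma 2.2(3), $\min\{\beta_j,\alpha_{j+1}\}\le K$. So $\alpha_{j+1}>K$ implies $\alpha_j\ge N-K$. The indices $j\in\{1,\dots,2n\}$ with $\alpha_j\ge N/2$ therefore form an initial interval.

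Let $x_i(f)$ be the number of these indices. For $j=x_i(f)$, let $\zeta_i(f)$ be the point closest to $\omega(u_j;g_j^+,p)$ in the interval with endpoints $0$ and $\tau_i(f)$.

**Step 3: increments.** We claim that along each edge $[f,f']$ of $\Gamma$,
$$|\Delta x_i|\le1,\qquad\Delta\zeta_i=-\tau_i(f)\,\Delta x_i+O(1).\tag{5.4}$$
Each winding number changes by at most $K$ along the edge. This proves the claim when $\Delta x_i=0$.

Otherwise, by symmetry, suppose that $x_i(f)=j-1$ and $x_i(f')\ge j$. At both ends of the edge we have $|\alpha_j-N/2|\le K$, and so $\alpha_j,\beta_j>2K$. Hence $\alpha_{j+1}\le K$, and $x_i(f')=j$.

Consider an end of the edge at which $|\tau_i|>K$. Lemma 2.2(3) gives $|\omega(g_j;u_j^+,g_{j+1}^+)|\le K$. Hence $|\omega(g_j;u_j^+,p)|\ge\beta_j-K>K$, and a second application gives
$$|\omega(u_j;g_j^+,p)|\le K.$$
The same argument with $u_{j-1},g_{j-1},\alpha_j$ gives $|\omega(u_{j-1};g_j^+,p)|\le K$. Equivalently,
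$$|\omega(u_{j-1};g_{j-1}^+,p)-\tau_i|\le K.$$
Thus $|\zeta_i(f')|\le K$ and $|\zeta_i(f)-\tau_i(f)|\le K$. At an end where $|\tau_i|\le K$, the corresponding inequality holds by the definition of $\zeta_i$. This proves (5.4).

**Step 4: the form.** Put $z_1=\zeta_1$ and $z_2=\zeta_2+rn\,x_2$. By (5.3) and (5.4), $\Delta z_i=-\tau_1\Delta x_i+O(1)$ for both $i$. Map the Cayley graph of $\Gamma$ to $\mathbb R^4$ by $(x_1,x_2,z_1,z_2)$, affinely on edges. For a loop $\ell$, put
$$I(\ell)=\oint_\ell z_1\,dx_2+z_2\,dx_1.$$
For a constant $\tau$, replacing each $z_i$ by $z_i+\tau x_i$ adds the exact form $\tau\,d(x_1x_2)$, so it leaves $I(\ell)$ unchanged. If $\ell$ is a relator loop, take $\tau$ to be the value of $\tau_1$ at one of its vertices. The image of $\ell$ then has bounded length, so $I(\ell)=O(1)$ by Stokes' theorem. Summing over the cells of a van Kampen diagram gives, for every loop,
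$$|I(\ell)|\lesssim\mathrm{Area}(\ell).$$

**Step 5: the loop.** Put $\delta=w^Nv^N$. Conjugation by $\delta$ sends $g_j$ to $g_{j+2}$ in the first chain. Let $a=\delta^n$ and $a'=\varphi^n(\delta^n)$. Write $(a_1,a_2,k)$ for $\varphi^k\psi(a_1,a_2)$. Consider the loop
$$\begin{aligned}\ell:\ &(1,1,0)\to(a,1,0)\to(a,1,-n)\to(a,a',-n)\to(a,a',0)\\&\to(1,a',0)\to(1,a',-n)\to(1,1,-n)\to(1,1,0).\end{aligned}$$
By (5.1), each arrow is a path of length $O(n)$ that changes only one of the three entries. We may assume that $\varphi$, and the elements $\psi(s,1)$ and $\psi(1,s)$ for generators $s$ of $A$, were among the generators of $\Gamma$.

The numbers
$$\omega(v;\varphi^k(w)^+,1)=\omega(v;u^{rk}w^+,1),\qquad\omega(\varphi^k(w);v^+,1)=\omega(w;u^{-rk}v^+,u^{-rk})$$
are bounded independently of $k\in\mathbb Z$. Indeed, the points involved avoid $v^\pm$, respectively $w^\pm$, and accumulate only at $u^\pm$. Let $K_1$ be this bound plus the error in (5.2). It does not depend on $N$, and we take $N>2K_1$.

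If $a_i=1$, then (5.2) and the second bound give $\alpha_1\le K_1$, so $x_i=0$. If $a_1=a$, then (5.2) and the first bound, translated by $\varphi^k(\delta^n)$, give $\beta_{2n}\le K_1$. So $\alpha_{2n}>N/2$ and $x_1=2n$. In the same way, $a_2=a'$ gives $x_2=2n$.

It follows that, along $\ell$, the point $(x_1,x_2)$ stays on the boundary of the square $[0,2n]^2$ and winds once around it. Also $|\zeta_i|\le|\tau_i|\lesssim n$ on $\ell$. Therefore
$$|I(\ell)|=rn\left|\oint_\ell x_2\,dx_1\right|+O(n^2)=4rn^3+O(n^2).$$
So $\ell$ has length $O(n)$, and its area is $\gtrsim n^3$ for large $n$. ∎

### 5.4. General case

*Proof of Theorem 1.2.* The lower bounds are Proposition 5.4. For the upper bounds, take a Grushko decomposition $G=G_1*\dots*G_k$, with each $G_i$ one-ended or infinite cyclic. If $G$ is cyclic, both groups are finite. If $G$ is one-ended, apply Theorem 5.1. If $G=F_2$, then $\mathrm{Out}(G)$ and $\mathrm{Aut}(G)$ contain with finite index the groups $M$ and $M^+$ of the one-holed torus. So assume that $k\ge2$ and $G\ne F_2$. By Lemma 5.3, the free product of any two of the factors has infinite outer automorphism group.

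Suppose that $G$ has no decomposition as in (1). Then $k=2$ and both groups $\mathrm{Out}(G_i)$ are finite. Proposition 5.2 applies.

Suppose that $G$ has no decomposition as in (2). Then $k\le3$, and one of the following holds.

- $k=3$, and every $G_i$ is one-ended with $\mathrm{Out}(G_i)$ finite. Proposition 5.2 applies.
- $G=G_1*\mathbb Z$ with $\mathrm{Out}(G_1)$ finite. Then $\mathrm{Out}(G)$ is virtually $G_1\times G_1$, as in the proof of Proposition 5.2.
- $G=G_1*G_2$ with both factors one-ended. Then $\mathrm{Aut}(G_1)\times\mathrm{Aut}(G_2)$, which is the stabilizer of an oriented edge of the Bass–Serre tree, embeds in $\mathrm{Out}(G)$ with index at most two. Apply Theorem 5.1 to each factor.

In every case the Dehn function is at most quadratic. ∎

## 6. An example

The obstruction below is a relative of the branching obstruction of Munro and Petyt [MP]. We use the following fact about a subgroup $B\cong\mathbb Z^k$, $k\ge1$, of a hierarchically hyperbolic group $\Gamma$ ([HRSS, §2]; see also [AH]). There are finitely many domains $U_i$, permuted by $B$, in which $B$ projects to a quasi-line, and its projections to all other domains are uniformly bounded. After passing to a finite-index subgroup of $B$, signed translation length gives nonzero homomorphisms $\chi_i:B\to\mathbb R$ with
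$$d_{U_i}(b,b')=|\chi_i(b)-\chi_i(b')|+O(1).$$

The *$\kappa$-hull* of a subgroup $B$ is the set of $g\in\Gamma$ with $d_U(g,B)\le\kappa$ for all domains $U$. Call $B$ *convex* if each of its hulls lies in a bounded neighbourhood of $B$. Convexity is preserved by finite intersections and by commensurability.

**Lemma 6.1.** *A subgroup $B\cong\mathbb Z^k$ of finite index in its centralizer is convex.*

*Proof.* Fix $b\in B$, and let $g$ range over the $\kappa$-hull. If $U$ is not one of the $U_i$, then $d_U(g,bg)$ is uniformly bounded. Suppose that $b$ preserves every $U_i$. If $g$ projects near $b'\in B$ in $U_i$, then $bg$ projects near $bb'$, so $d_{U_i}(g,bg)$ is bounded too. The uniqueness axiom then bounds $|g^{-1}bg|$.

Thus the hull lies in finitely many right cosets of the centralizer of $B_0$, the finite-index subgroup of $B$ that preserves every $U_i$. We read the hypothesis as holding for every finite-index subgroup of $B$, which is the form we verify below. Then this centralizer is commensurable with $B$, and $B$ is convex. ∎

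*Proof of Proposition 1.3.* Let $R$ be the fundamental group of a closed hyperbolic $3$-manifold. Choose three roots in $R$ that generate pairwise non-conjugate subgroups. Join $R$ to a vertex $\langle u\rangle$ by three edges that identify $u$ with these roots. The fundamental group $G$ of this graph of groups is torsion-free, one-ended and hyperbolic [BF]. Since $R$ has no cyclic splitting, this is its JSJ decomposition.

Here $\Lambda_c=\mathbb Z^3$, where $(t_1,t_2,t_3)$ conjugates the $i$-th adjacent copy of $R$ by $u_c^{t_i}$, and $Q=\mathbb Z^3/\langle(1,1,1)\rangle$. Also $\Lambda_v=G_v\times Z_v$ with $Z_v\cong Q$. For distinct neighbours $c,c'$ of $v$, we have $Z_v=\Lambda_c\cap\Lambda_{c'}$. If $v,v'$ are joined to $c$ by edges of types $i\ne j$, then $Z_v\cap Z_{v'}$ maps onto the line $t_i=t_j$ in $Q$. Edges of all three types meet $v$, so $Z_v$ contains three distinct lines of this form.

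Suppose that a finite-index subgroup $\Gamma$ of $\mathrm{Aut}(G)$ is a hierarchically hyperbolic group. We may assume that $\Gamma\le\Lambda$, and we intersect all the subgroups above with $\Gamma$. An element that centralizes a finite-index subgroup of $\Lambda_c$ fixes a power of $u_c$, and so lies in $\Lambda_c$. By Lemma 6.1, $\Lambda_c$ is convex. Hence so are $Z_v$ and the three lines.

Consider the homomorphisms $\chi_i$ of $Z_v$. On each of the three lines some $\chi_i$ vanishes, since otherwise a hull of that line would contain $Z_v$. So three of them, say $\chi_1,\chi_2,\chi_3$, are pairwise non-proportional. After rescaling, they map $Z_v\otimes\mathbb R$ onto the plane $s_1+s_2+s_3=0$.

The coarse median of three points projects near the centre of their triangle in every domain. So coarse medians of triples in $Z_v$ lie in a fixed hull, and hence near $Z_v$. Passing to a scaling limit, we find that the plane is closed under coordinatewise medians. But the median of $(0,0,0)$, $(1,1,-2)$ and $(1,-2,1)$ is $(1,0,0)$. This is a contradiction. ∎
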